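\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tM}{\widetilde M}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Walls in taut foliations and universally tight Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colin and Honda constructed hypertight contact forms on irreducible
3--manifolds bounded by tori. They proved that tightness survives Dehn
filling when the manifold fibres and the slope is close to that of the fibre.
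We treat non-fibred manifolds and slopes in every direction but one. If a
one-cusped hyperbolic manifold has a taut foliation which meets the boundary
in circles, all of whose leaves meet the boundary, and which has a compact
leaf that is not a fibre, then all its Dehn fillings outside two strips of
slopes carry universally tight contact structures. As a consequence, for
every knot in $S^3$, all surgeries outside one strip carry a universally
tight contact structure, positive or negative.
\end{abstract}

\maketitle

\section{Introduction}

A taut foliation of a 3--manifold bounded by a torus gives rise to contact
structures of both signs. Unlike the foliation, they extend over every Dehn
filling, because the contact planes can go on turning inside the solid torus.
This text is about the tightness of these extensions.

A contact form is \emph{hypertight} if its Reeb field has no contractible
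periodic orbit. On a closed manifold its kernel is then universally tight, by
Hofer's theorem \cite{Ho} and residual finiteness. Our starting point is the
following result.

\begin{theorem}[Colin--Honda \cite{CH1}]\label{thm:CH}
Let $V$ be a compact, orientable, irreducible 3--manifold whose boundary is a
non-empty union of tori.

{\rm(a)} $V$ carries a hypertight form whose Reeb field is tangent to
$\partial V$ and transverse to a taut foliation.

{\rm(b)} If $V$ fibres over the circle, with fibre of negative Euler
characteristic and monodromy the identity near the boundary, then the Dehn
fillings whose slopes are close to those of the fibre, and all on the same
side of them, carry hypertight contact structures.
\end{theorem}

Colin and Honda ask how far from the fibre slope one can go
\cite[Question 1.8]{CH1}. They also express the hope that the structures in
(a) will give tight fillings in situations where no taut foliation of the
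filling is available.

Two cases are now understood. For fibred manifolds one has the pseudo-Anosov
monodromy, and the work of Colin--Honda \cite{CH2}, Zung \cite{Zu2} and
Baldwin--Sivek--Zung \cite{BSZ} covers the rational homology spheres obtained
by filling one cusp at distance at least two from the degeneracy locus.
Closed manifolds with a taut foliation carry universally tight structures
\cite{ET,Bow,KR1}, and hypertight ones if the foliation is $C^2$ \cite{Zu1}.
For a general knot in $S^3$, however, foliations are known only for slopes in
a small interval around $0$, by Li--Roberts \cite{LR}; see Massoni--Zung
\cite{MZ} for the structure of such sets of slopes. Li--Wan--Zhou \cite{LWZ}
find tight structures on all negative surgeries by Floer homology, but their
method does not control covering spaces.

We prove a filling theorem which needs neither a fibration nor a small slope.
Let $V$ be compact, connected and oriented, with $\partial V$ a torus and
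with hyperbolic interior. Call a cooriented foliation $\F$ of $V$
\emph{admissible} if
\begin{itemize}
\item $\F$ is transverse to $\partial V$ and meets it in circles;
\item every leaf meets $\partial V$ (so $\F$ is taut);
\item some compact leaf $S$ is not the fibre of a fibration over the circle.
\end{itemize}
No transverse regularity is required. Let $\lambda,\mu$ be a basis of
$H_1(\partial V;\Z)$, where $\lambda$ is the class of the circles. Write
$V(r)$ for the filling along a primitive class $r=p\mu+q\lambda$, $p\geq0$.

\begin{theorem}\label{thm:main}
Suppose that $V$ has an admissible foliation $\F$. There are $\delta\in\R$
and $C>0$ such that $V(r)$ carries a universally tight contact structure
$\xi_r$ whenever
\[
p\geq C\qquad\text{and}\qquad |q-\delta p|\geq C .
\]
The structure $\xi_r$ is positive on one side of the line $q=\delta p$ and
negative on the other.

If moreover $\F$ is smooth and is a product near $S$, then $\xi_r|_V$ can be
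chosen to be the kernel of a hypertight form whose Reeb field is tangent to
$\partial V$ and transverse to $\F$.
\end{theorem}

By a theorem of Gabai \cite{Ga}, the exterior of every non-fibred hyperbolic
knot in $S^3$ has an admissible foliation. Combined with the known cases,
this gives a statement with no hypothesis on the knot.

\begin{corollary}\label{cor:knots}
For every knot in $S^3$ there is $(a,b)\in\R^2\setminus\{0\}$ such that
$p/q$--surgery carries a universally tight contact structure, positive or
negative, whenever $|ap+bq|\geq1$.
\end{corollary}

So the possible exceptions accumulate on at most one point of
$\R\cup\{\infty\}$, and only $O(n)$ of the slopes with $|p|,|q|\leq n$ are
among them.

The number $\delta$ plays the part of the degeneracy slope of the
pseudo-Anosov flows announced by Gabai and Mosher \cite{Mo}. We do not use
these flows, but they suggest the optimal statement.

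\begin{question}
Does every one-cusped hyperbolic $V$ have a multicurve $d\subset\partial V$
such that $V(r)$ is hypertight whenever $|r\cdot d|\geq2$?
\end{question}

Theorem~\ref{thm:main} falls short of this in three ways. It assumes an
admissible foliation, its constant is not explicit, and on the closed
manifold it gives universal tightness and not hypertightness.

The proof takes place in the universal cover of $V(r)$ and is not
equivariant. From each boundary plane of the universal cover of $V$ we draw a
\emph{wall} of slope $\delta$, made of geodesic rays in the leaves
(Sections \ref{sec:proj} and \ref{sec:walls}). For large $r$, the walls of
different boundary planes can be kept far apart (Section~\ref{sec:choice}).
Shearing $\F$ along finitely many of them makes it extend over the solid tori
which meet a given compact set. A criterion proved in Section~\ref{sec:crit}
then shows that this compact set is tight.

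Several ideas are borrowed. The walls are a version of the leftmost sections
of Thurston and Calegari--Dunfield \cite{CD}. Lemma~\ref{lem:proj}(c) is
modelled on Behrstock's inequality \cite{Be}. The use of a non-fibre surface
to control long fillings goes back to Cooper--Long \cite{CL}, and the shear
is a relative of Roberts' construction \cite{Ro}. The criterion combines
Thurston's method of confining non-integrability to closed transversals
\cite{Th1} with the symplectic fillings of Eliashberg--Thurston \cite{ET}.

\section{Foliations, cusps and blocks}\label{sec:setup}

We first normalize $\F$. It extends by discs to $V(\lambda)$. By
\cite{Cal,KR2} we may assume that the leaves are smooth and vary continuously
in the $C^\infty$ topology, and we may blow up countably many leaves into
product bands. We blow up a family of leaves which contains $S$ and has dense
union, and we take for $S$ the middle leaf of its band.

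Inside an open band the leaves are graphs depending increasingly on a
parameter. Convolving locally in this parameter, and patching with a
partition of unity of the leaf, makes $\F$ smooth there. The change can be
taken to decay as fast as we like at the frontier of the band. We may thus
assume that:
\begin{itemize}
\item $\F$ is smooth on an open dense union of leaves, and is a product on a
band around $S$;
\item $V=V_0\cup(T^2\times[0,2])$, with coordinates $(x,t,s)$ on the collar,
$\partial V=\{s=2\}$, $\lambda=(1,0)$, $\mu=(0,1)$, and $T\F=\ker dt$ near
the collar.
\end{itemize}
A foliation as in the last sentence of Theorem~\ref{thm:main} needs no
modification.

A function is of class $C^{1,0}$ if it and its leafwise differential are
continuous.

\begin{lemma}\label{lem:smooth}
{\rm(a)} Smooth functions are dense among the $C^{1,0}$ functions with
compact support in a foliation chart.

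{\rm(b)} Every immersed path in a leaf is a $C^1$ limit of paths positively
transverse to $\F$ with the same initial point.
\end{lemma}

\begin{proof}
(a) Take a chart with coordinates $(u,v)\in D^2\times I$, where $u$ is smooth
and $v$ labels the plaques. Approximate $f$ by
$\sum_j f_j(u)\rho_j(v)$. Here $f_j$ is a smooth approximation of
$f(\cdot,v_j)$, and $(\rho_j)$ is a fine partition of unity which varies only
in intervals where $\F$ is smooth.

(b) Climb with a small slope, for a short time, to a nearby leaf along which
$\F$ is smooth. Then tilt the copy of the path in that leaf, using a smooth
first integral.
\end{proof}

By compactness, every point of $V_0$ is at bounded leafwise distance from
$\partial V_0$. So a non-compact leaf has infinitely many boundary circles.
No compact leaf is a disc or an annulus, since $V$ is hyperbolic. Hence all
leaves of the double of $(V_0,\F)$ are conformally hyperbolic. Candel's
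theorem \cite{Can} gives hyperbolic metrics on the leaves of $V_0$, with
geodesic boundary normal to $\partial_s$, which vary continuously with all
their leafwise derivatives.

Let $G=\pi_1(V)$ and let $\tV$ be the universal cover. By Novikov's theorem,
a leaf of $\tV$ is simply connected, is properly embedded, separates $\tV$,
and meets a transversal at most once. Its part over $V_0$ is a convex subset
of $\mathbb H^2$, bounded by geodesic lines at mutual distance bounded below.
It contains no half-plane, so the ends of these lines are dense in its ideal
boundary.

A \emph{cusp} is a component $K$ of $\partial\tV$. It has coordinates
$(x,t)\in\R^2$, and we identify it with the parallel plane $\{s=0\}$ when we
speak of hyperbolic geometry. A leaf meets $K$ in at most one line
$\{t=\mathrm{const}\}$. The element $\lambda_K$ of the stabilizer of $K$
preserves every leaf which meets $K$.

A \emph{block} is a component of $\tV$ cut along the lifts of $S$. The blocks
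are the vertices of the Bass--Serre tree $\mathcal T$. Those which meet a
cusp $K$ form a line in $\mathcal T$, the \emph{axis} of $K$.

\begin{lemma}\label{lem:acyl}
There is $k$ such that at most $k$ lifts of $S$ meet two given distinct
cusps.
\end{lemma}

\begin{proof}
The surface $S$ is non-separating and is not a fibre, so it is geometrically
finite by Bonahon and Thurston \cite{Bon}. Put the first cusp at $\infty$ in
the upper half-space. The limit set of a lift of $S$ which meets it lies,
apart from $\infty$, in a strip parallel to $\lambda$. These lifts form
finitely many orbits under $\mu$. So the parabolic point of the second cusp
lies in a bounded number of the strips.
\end{proof}

From now on $C$ denotes various constants that depend only on $(V,\F)$. For
points or subsets of $\R$ or $\R^2$, the notation $A\approx A'$ means that
$A\cup A'$ has diameter at most $C$.

\section{Projections to the cusps}\label{sec:proj}

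Fix a cusp $K$. Let $L_t$ be the leaf meeting $K$ at height $t$, and let
$\Omega_K=\bigcup_tL_t$. This set is open and connected. For $z\in L_t$, let
$\theta(z)$ be the $x$--coordinate of the foot of the perpendicular from $z$
to $K$ in $L_t$, collars being first retracted to $\{s=0\}$. Put
$\pi_K(z)=(\theta(z),t)$.

Say that a cusp $K'\neq K$ is \emph{present at time $t$} if it meets $L_t$.
Since leaves separate, these times form an open interval $I(K')$. Its length
is at most $C$, by Lemma~\ref{lem:acyl}. Let $\theta(K',t)$ be the foot on
$K$ of the common perpendicular. The whole line $K'\cap L_t$ projects within
distance $1$ of it, because it is disjoint from its image under $\lambda_K$.

The cusps present at time $t$ are totally ordered by $\theta$. By continuity,
the order of two cusps is the same at all times when both are present. We
denote it by $<$, and we write $\prec$ for the transitive relation that it
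generates.

\begin{lemma}\label{lem:chain}
The relation $\prec$ has no cycle. If $|t-t'|\leq1$ and
$\theta(K'',t')\geq\theta(K',t)+C$, then $K'\prec K''$.
\end{lemma}

\begin{proof}
In the intersection graph of a family of intervals, every cycle of length at
least four has a chord. So a shortest directed cycle is a triangle. But three
intervals which meet pairwise have a common point, and at that time the order
is total.

By compactness modulo $\mu$, there is $\tau>0$ such that every interval of
length $\tau$ lies in some $I(K_0)$, with $\theta(K_0,\cdot)$ varying by at
most $1$ on it. If $|t-t'|\leq\tau$ and
$\theta(K'',t')\geq\theta(K',t)+5$, then $K'<\lambda_K^jK_0<K''$ for some
$j$. A bounded number of such steps gives the second claim.
\end{proof}

In particular $\pi_K(K'\cap\Omega_K)$ has diameter at most $C$, since
$K'\not\prec K'$.

We now extend $\pi_K$ to $\tV$. A leaf $L$ in the frontier of $\Omega_K$
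bounds a closed half-space disjoint from $\Omega_K$, which we call a
\emph{shadow} of $K$. The shadows are unions of leaves. They partition
$\tV\setminus\Omega_K$, and a path which leaves a shadow meets $\Omega_K$.

Let $K',K''$ be cusps meeting $L$, and join them by a path in $L$. The leaves
$L_t$ which converge to $L$ contain nearby paths from $K'$ to $K''$. The
leafwise distance from these paths to $K$ tends to infinity, as otherwise $L$
would meet $K$. So their projections to $K$ shrink to points, and
$\pi_K(K'\cap\Omega_K)\approx\pi_K(K''\cap\Omega_K)$. We define $\pi_K$ on
the shadow to be a constant, chosen in one of these sets. The resulting maps
are $G$--equivariant up to bounded error.

\begin{lemma}\label{lem:proj}
Let $K\neq K'$ be cusps and let $z,z'\in\tV$.
\begin{enumerate}
\item[(a)] $\pi_K(K')$ has diameter at most $C$.
\item[(b)] $|\pi_K(z)-\pi_K(z')|\leq C\,(1+d(z,z'))$.
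\item[(c)] Either $\pi_K(z)\approx\pi_K(K')$ or
$\pi_{K'}(z)\approx\pi_{K'}(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Either $K'$ lies in one shadow, or it meets the boundary leaf of every
shadow that it meets. In both cases the claim follows from the definition.

(b) By compactness, two close enough points $z,z'$ are at bounded leafwise
distance from the same two cusps. One of these, $K''$, is not $K$. Orthogonal
projection in a leaf is $1$--Lipschitz, and $\pi_K$ is constant on each leaf
outside $\Omega_K$. Hence $\pi_K(z)\approx\pi_K(K'')\approx\pi_K(z')$. Now
subdivide a path.

(c) Suppose first that the leaf of $z$ meets both cusps, and that the foot of
$z$ on $K$ is far from that of $K'$. The perpendicular to $K$ through $z$ is
then at distance at least $1$ from $K'$. So its projection to $K'$ is
bounded, and $\pi_{K'}(z)\approx\pi_{K'}(K)$.

If the leaf of $z$ meets $K'$ and not $K$, then $\pi_K(z)\in\pi_K(K')$. The
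opposite case is symmetric.

Finally, let $z$ lie in a shadow $B$ of $K$ and in a shadow $B'$ of $K'$. We
are done if $K'$ meets $B$ or $K$ meets $B'$. Otherwise $B$ misses
$\Omega_{K'}$, so $B\subset B'$, and likewise $B'\subset B$. Choose
$z'\in\Omega_K$ close to $\partial B=\partial B'$. By (b), both projections
of $z'$ are close to those of $z$, and the earlier cases apply to $z'$.
\end{proof}

\section{Walls}\label{sec:walls}

\subsection{The slope $\delta$}

A \emph{cut at time $t$} is a non-empty proper initial segment $c$ of the
ordered set of cusps present at time $t$. It determines an ideal point of
$L_t$, lying between the lines in $c$ and the others. Hence it determines a
geodesic ray perpendicular to $K$, with foot $\theta(c)$.

\begin{proposition}\label{prop:wall}
There are $\delta\in\R$ and a set $\Lambda$ of cusps which induces a cut at
every time $t$, whose rays $\rho_t\subset L_t$ satisfy:
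\begin{enumerate}
\item[(a)] the foot of $\rho_t$ is within $C$ of $\delta t$;
\item[(b)] $\pi_{K'}(\rho_t)\approx\pi_{K'}(K)$ for every cusp $K'\neq K$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} For a cut $c$ at time $t$, let $\Lambda(c)$ be the set of
cusps which are $\preceq$ some member of $c$. By Lemma~\ref{lem:chain},
$\Lambda(c)$ induces $c$ at time $t$. It also induces a cut $f_{t,t'}(c)$ at
each time $t'\geq t$, and
$\theta(f_{t,t'}(c))\approx\theta(c)$ if $t'\leq t+1$.

Let $t\leq t'\leq t''$. A chain from a cusp present at time $t''$ to one
present at time $t$ contains a cusp present at time $t'$. Therefore
$f_{t,t''}=f_{t',t''}\circ f_{t,t'}$.

The map $f=\mu^{-1}f_{0,1}$ is a non-decreasing self-map of the totally
ordered set of cuts at time $0$, and it commutes with $\lambda_K$. Poincar\'e's
argument for the translation number gives $\delta$ with
$\theta(f^n(c))\approx\theta(c)+n\delta$ for all $c$ and all $n\geq0$. Choose
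a cut $c_n$ at time $-n$ with $|\theta(c_n)+n\delta|\leq1$. There are
countably many cusps, so a subsequence of the sets $\Lambda(c_n)$ converges
to a set $\Lambda$. It satisfies (a).

\emph{Step 2.} Let $K'$ be a cusp with $I=I(K')\neq\emptyset$. The two cusps
$\lambda_{K'}^{\pm1}K$ are present at all times in $I$, and $K'$ lies between
them. Call them $K^-<K^+$. The \emph{zone} of $K'$ is the set of cusps $K''$
such that $K^-\leq K''\leq K^+$ at some time in $I$.

We claim that $I(K'')\subset I$ for every $K''$ in the zone. If not, an
endpoint $t_0$ of $I$ lies in $I(K'')$. As $t\to t_0$ in $I$, the distance in
$L_t$ from $K$ to $K'$ tends to infinity, and the projection of $K$ to $K'$
shrinks to a point. The projection of $K''$ to $K'$ stays a definite distance
away from it, namely almost one period of $\lambda_{K'}$ or more. So the
shortest path from $K$ to $K''$ passes at bounded distance from $K'$, and its
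length tends to infinity. This contradicts $t_0\in I(K'')$.

\emph{Step 3.} Suppose that $-n\notin I$ and that $\Lambda(c_n)$ meets the
zone. By Step 2 the cut $c_n$ is disjoint from the zone. So an increasing
chain from the zone to $c_n$ has to leave the zone, and it does so at a time
in $I$. The next cusp of the chain is then $>K^+$. Hence $\Lambda(c_n)$
contains the whole zone.

It follows that each zone is contained in $\Lambda$ or disjoint from it. For
$t\in I$, the endpoint of $\rho_t$ therefore projects to $K'$ within two
periods of the projection of $K$. So does the whole ray. For $t\notin I$,
the map $\pi_{K'}$ is constant on $L_t$, and $L_t$ meets $K$. This proves
(b).
\end{proof}

\subsection{Smoothing}

A geodesic which comes very close to a boundary line has a long projection to
it. So by (b) there is $w>0$ such that each $\rho_t$ stays at distance at
least $4w$ from all boundary lines other than $K\cap L_t$.

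Let $\sigma_0$ be the signed leafwise distance to $\rho_t$, increasing with
$x$. Extend it over the collar of $K$ by
\[
\sigma_0=(1-\chi(s))\,\sigma_0|_{s=0}+\chi(s)\,(x-\delta t),
\]
where $\chi=0$ near $0$ and $\chi=1$ on $[1,2]$. Compose it with a smooth
non-decreasing odd function which is the identity on $[-2w,2w]$ and is
constant beyond $3w$. The result is locally constant near the other cusps, so
it extends over their collars to a function $\sigma$ on $\Omega_K$. Its
leafwise differential is uniformly Lipschitz along the leaves, and is bounded
below where $|\sigma|\leq2w$.

A \emph{wall} is a $G$--translate of $(K,\Lambda,\sigma)$. Its
\emph{corridor} is the set $\{|\sigma|<w\}$. The corridor is at bounded
distance from the rays, so Proposition~\ref{prop:wall}(b) holds for it too.

\begin{lemma}\label{lem:equi}
The functions $\sigma$ of all walls, and their leafwise differentials, are
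equicontinuous on their domains.
\end{lemma}

\begin{proof}
Consider a sequence of walls, with cusps $K_i$, and plaques
$P_i,P_i'\subset\Omega_{K_i}$ converging to the same plaque of a leaf $L$.
Every cusp which meets $L$ eventually meets the leaves of $P_i$ and $P_i'$.
After passing to a subsequence, each such cusp is eventually equal to $K_i$,
or eventually in $\Lambda_i$, or eventually neither.

A limit in $L$ of the rays of either sequence of leaves is a perpendicular
ray or a complete geodesic. It keeps distance $4w$ from the boundary lines,
apart from the one where it starts. So there are infinitely many boundary
lines on each side, and the partition just described determines it. If the
partition is trivial, the rays leave every compact set. If it is not, they
cross a fixed compact path. In all cases the functions on $P_i$ and on $P_i'$
have the same $C^1$ limit.
\end{proof}

\begin{lemma}\label{lem:y}
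For each $\kappa>0$ there is a smooth function $y$ on $\Omega_K$, with
bounded differential, which is $\kappa$--close to $\sigma$ in the leafwise
$C^1$ norm and equals $\sigma$ on the part $\{s\geq3/2\}$ of the collar of
$K$.
\end{lemma}

\begin{proof}
Lift a finite foliation atlas of $V$ and a smooth partition of unity. The
plaques of a chart which lie in $\Omega_K$ form an interval. By
Lemma~\ref{lem:equi}, $\sigma$ extends to the closure of this interval. We
extend it further to be constant in the transverse coordinate. After
multiplication by the partition of unity, these extensions form a precompact
subset of $C^{1,0}$, modulo $G$. By Lemma~\ref{lem:smooth}(a), each is close
to one of finitely many smooth functions. Add these up, and interpolate with
$\sigma$ for $1\leq s\leq3/2$.
\end{proof}

We fix $\kappa$ small. In each $L_t$, the set $\{|y|\leq w/2\}$ is then a
half-strip inside the corridor, foliated by proper rays
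$\{y=\mathrm{const}\}$. Other walls receive the translated functions. We
\emph{coorient} a wall by keeping $(\sigma,y)$ or replacing it with
$(-\sigma,-y)$.

\subsection{Moving between the walls}

A family of cooriented walls is \emph{$D$--separated} if any two of them whose
cusps meet a common block have corridors at distance at least $D$. A
piecewise smooth path is \emph{$\varepsilon$--allowed} if it is positively
transverse to $\F$, at angle at least $2\varepsilon$, and if $dy\geq0$ along
it in each corridor.

\begin{lemma}\label{lem:escape}
There are $\varepsilon,D>0$ with the following property. For every
$D$--separated family, every point of $\tV$ can be joined by
$\varepsilon$--allowed paths of length at most $D$ to two distinct cusps
which meet a common block. The same holds for paths arriving at the point.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $z_i$ with $\varepsilon_i\to0$ and
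$D_i\to\infty$. Using $G$, assume that $z_i\to z$. Let $L$ be the leaf of $z$
and $P$ a block containing it. Since $\F$ is a product near $S$, a corridor
which meets a fixed neighbourhood of $P$ belongs to a cusp meeting $P$. So,
along a subsequence, the corridor of at most one wall of the $i$th family
accumulates on $L$.

If none does, choose any two paths in $L$ from $z$ to distinct cusps. If one
does, its functions converge on $L$ to a function $\sigma_\infty$, as in
Lemma~\ref{lem:equi}. The set $\{|\sigma_\infty|\leq w\}$ divides $L$ into two
connected parts, each meeting infinitely many cusps. If $z$ is in this set,
leave it along the gradient of $\sigma_\infty$. Then go on to two distinct
cusps without meeting it again.

By Lemma~\ref{lem:smooth}(b), approximate the two paths by positive
transversals. By Lemmas \ref{lem:equi} and \ref{lem:y}, if the approximation
is good and $i$ is large, then $dy_i$ is positive on them in the corridor,
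with a uniform lower bound. We may move their initial point to $z_i$. They
are then $\varepsilon_i$--allowed and shorter than $D_i$, a contradiction.
Reversing all coorientations gives the last claim.
\end{proof}

The constants $\varepsilon$ and $D$ are now fixed. They do not depend on the
filling.

\section{Choice of walls for a Dehn filling}\label{sec:choice}

Let $r=p\mu+q\lambda$ with $p$ large, and put $\Delta=q-\delta p$. Let
$M=V(r)$, and let $N\subset G$ be the normal closure of $r$. By Thurston's
hyperbolic Dehn filling theorem, $\tM\cong\R^3$, and $N$ meets the stabilizer
of a cusp $K$ in $\langle r_K\rangle$. So $\tM$ is the union of $\tV/N$ and
of one \emph{tube} $D^2\times\R$ for each $N$--orbit of cusps.

The element $r_K$ translates the axis of $K$ by $m=|r\cdot\partial S|\geq p$,
while two distinct axes share at most $k$ edges. When $m/k$ is large, every
non-trivial element of $N$ therefore acts on $\mathcal T$ without fixed
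point, by small cancellation theory
\cite[Theorem 5.3 and Proposition 6.23]{DGO}. In particular each block embeds
properly in $\tM$.

\begin{lemma}\label{lem:root}
For $p$ large, a block meets at most one cusp of each $N$--orbit. Moreover,
one can assign $N$--equivariantly to each block $P$ a cusp $K_P$ meeting it,
in such a way that the blocks $P$ on the axis of any cusp $K$ with
$K_P\neq K$ form at most $4k+1$ orbits under $r_K$.
\end{lemma}

\begin{proof}
Attach to the graph $\mathcal T/N$ one 2--cell of perimeter $m$ for each
$N$--orbit of axes. This gives a simply connected $C'(1/6)$ complex, whose
pieces have length at most $k$. We use two standard facts about such
complexes.
\begin{itemize}
\item The boundary of a 2--cell is an embedded convex circle in the
1--skeleton \cite{MW,GS}. This gives the first claim.
\item A reduced disc diagram is a point, a single cell or a ladder, or else
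has at least three spurs and shells \cite[Theorem 9.4]{MW}. Here a shell has
an arc of more than half its perimeter on the boundary of the diagram.
\end{itemize}

Fix a vertex $o$ and a 2--cell $E$. Let $\gamma,\gamma'$ be geodesics from
$o$ which meet $\partial E$ only at their endpoints $v\neq v'$. We claim that
$d(v,v')\leq k$. Among the diagrams bounded by $\gamma$, $\gamma'$ and one of
the two arcs of $\partial E$ from $v$ to $v'$, take one of least area, and
attach $E$ along that arc. The result is reduced, since a cell cancelling
with $E$ would give a smaller diagram for the other arc.

The outer arc of a shell cannot lie in a geodesic. So there is at most one
spur or shell besides $E$, and it contains $o$. The diagram is thus a ladder
with $E$ at one end, and the arc is a piece. This proves the claim.

Choose a geodesic from $o$ to each vertex. If its last $k+1$ edges lie on a
2--cell, this cell is unique, and we assign it to the vertex. Otherwise we
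assign any cell through the vertex. Let $v_0$ be a vertex of $E$ nearest to
$o$. By the claim and by convexity, $E$ is assigned to all its vertices at
distance more than $2k$ from $v_0$. Now lift the assignment to $\mathcal T$.
\end{proof}

Write $\zeta=x-\delta t$ on each cusp, and put $\zeta_K=\zeta\circ\pi_K$. The
element $r_K$ adds $\Delta$ to $\zeta$.

\begin{proposition}\label{prop:sep}
If $p$ and $|\Delta|$ are large, there is an $N$--invariant $D$--separated
family of walls which contains exactly one $r_K$--orbit of walls of each cusp
$K$.
\end{proposition}

\begin{proof}
Take one cusp $K$ in each $N$--orbit. Consider the blocks $P$ on its axis
with $K_P\neq K$. Modulo $\Delta$, the sets $\zeta_K(K_P)$ lie in $4k+1$
intervals of length $C$. Translating by a power of $\lambda_K$, choose a wall
of $K$ on whose corridor $\zeta_K\approx c_K$, where $c_K$ is at distance at
least $|\Delta|/(8k+2)-C$ from all these intervals in $\R/\Delta\Z$. Take all
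$N$--translates of the chosen walls.

By Lemma~\ref{lem:proj}(b), two corridors of the same cusp are far apart when
$|\Delta|$ is large. Now let $K\neq K'$ meet a block $P$. After possibly
exchanging them, we have
\[
K'\neq K_P\qquad\text{and}\qquad \pi_{K'}(K)\approx\pi_{K'}(K_P).
\]
This is clear if one of them is $K_P$. Otherwise it is
Lemma~\ref{lem:proj}(c), applied to a point of $K_P$.

By Proposition~\ref{prop:wall}(b), we have
$\zeta_{K'}\approx\zeta_{K'}(K_P)$ on every corridor of $K$. On the corridors
of $K'$, the function $\zeta_{K'}$ differs from this value by at least
$|\Delta|/(8k+2)-C$. Lemma~\ref{lem:proj}(b) concludes the proof.
\end{proof}

\section{A tightness criterion}\label{sec:crit}

For a smooth cooriented plane field $\eta=\ker\beta$, let $B(\eta)$ be the
closure of the set where $\beta\wedge d\beta>0$. Outside $B(\eta)$, the field
$\eta$ is a negative confoliation.

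\begin{lemma}[Flexibility]\label{lem:flex}
Let $\Sigma$ be a compact surface transverse to $\eta$. By an arbitrarily
$C^0$--small change of $\eta$ near $\Sigma$, one can make $B(\eta)$ disjoint
from $\Sigma$, while keeping it in any given neighbourhood of its former
position.
\end{lemma}

\begin{proof}
Enlarge $\Sigma$ slightly. Flow it for time $u$ along a vector field which is
tangent to $\eta$ and transverse to $\Sigma$. Then $\eta=\ker\beta_u$, for a
family of 1--forms $\beta_u$ on $\Sigma$. At the point $(a,u)$, replace
$\beta_u$ by $\beta_{h(a,u)}$. Here $\partial_uh\geq0$, $|h-u|$ is small,
$h=0$ near the original surface, and $h=u$ outside a compact set. The new
value of $\beta\wedge d\beta$ is $\partial_uh$ times its old value at
$(a,h)$.
\end{proof}

We use three results from \cite{ET}, about closed oriented 3--manifolds.
\begin{itemize}
\item A smooth confoliation, other than the foliation of $S^1\times S^2$ by
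spheres, is a $C^0$ limit of contact structures of the same sign.
\item It is a $C^1$ limit if every point can be joined to its contact region
by a tangent path.
\item If one closed 2--form $\omega$ is positive on a positive contact
structure $\ker\alpha$ and on a negative one, then both are tight. Indeed,
for small $c>0$, the form $\omega+c\,d(u\alpha)$ on the product with
$[-1,1]\ni u$ is a weak filling.
\end{itemize}

\begin{proposition}\label{prop:crit}
Let $\xi$ be a cooriented positive contact structure on $\R^3$, and $\eta$ a
smooth cooriented plane field. Call a piecewise smooth curve \emph{positive}
if it is positively transverse to both. Let $Y$ and $Z$ be compact sets with
$Y\subset\inte Z$ and $Z\cap B(\eta)=\emptyset$. Suppose that every point lies
on a proper positive curve $\R\to\R^3$, and that this curve can be chosen
disjoint from $Y$ if the point is not in $\inte Z$. Then $Y$ contains no
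overtwisted disc of $\xi$.
\end{proposition}

\begin{proof}
\step{Step 1} (Closing up.) Choose balls $W_1\subset\inte W_2$ with
$Z\subset\inte W_1$. By a convex interpolation of defining forms away from
$Z$, make $\eta=\xi$ outside $W_1$. Positive curves remain positive. Extend
$\xi|_{W_2}$ to a contact structure on $S^3$, possibly overtwisted \cite{El},
and put $\eta=\xi$ on the new part.

Any two points of $S^3\setminus W_1$ are joined there by an arc positively
transverse to $\xi$. So every point of $S^3$ lies on an embedded positive
loop, which misses $Y$ if the point is not in $\inte Z$.

Near such a loop there is a divergence-free vector field which is positive
wherever it is non-zero. Finite sums of these give two divergence-free fields
$X_0$ and $X_1$. The field $X_1$ is positive everywhere. The field $X_0$
vanishes near $Y$, is non-zero outside $\inte Z$, and is positive wherever it
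is non-zero.

\step{Step 2} (Isolating $B(\eta)$.) Cover $B(\eta)$ by finitely many small
open cubes, each lying in a flow box of $X_0$ disjoint from $Z$ and having
faces transverse to $\eta$. Apply Lemma~\ref{lem:flex} to each face in turn.
Then $B(\eta)$ is a finite disjoint union of compact sets, each inside one
flow box.

In each box, near the corresponding compact set, apply the lemma to the walls
of a very fine grid parallel to $X_0$. Now $B(\eta)$ lies in the interiors of
finitely many disjoint flow boxes $H_j=D^2\times[0,1]$, disjoint from $Z$.
Their width is as small as we like, compared with the distance from
$B(\eta)$ to their top and bottom. All changes so far are $C^0$--small, so
$X_0$ and $X_1$ remain positive.

Since $H_j$ is thin, parallel transport by $\eta$ along the radii gives
cylindrical coordinates on a region containing $B(\eta)\cap H_j$. In them
$X_0$ is a positive multiple of $\partial_z$, and
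$\eta=\ker(dz-a(\rho,\varphi,z)\,d\varphi)$. Replace $a$ by
$a(h(\rho,z),\varphi,z)$, where $\partial_\rho h>0$, and $h=\rho$ near the
axis and near the boundary of the region. In this way $B(\eta)\cap H_j$ can
be pulled into any neighbourhood of the axis, with $X_0$ still positive. We
postpone this move.

\step{Step 3} (Threading the boxes.) For each $j$, take two small discs
transverse to $X_0$, just above and just below the axis of $H_j$, and outside
all the boxes. By Poincar\'e recurrence, a positive measure set of orbit
segments goes from the upper disc to the lower one. Choose one which misses
all the axes and the segments already chosen. Join its ends to the axis by
short positive arcs.

We obtain a positive link, disjoint from $Y$, which contains the axes and is
tangent to $X_0$ near the boxes. Give each component a thin neighbourhood
$D^2\times S^1$ whose circles are positive, and are tangent to $X_0$ near the
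boxes. Now make the postponed move, so that $B(\eta)$ lies in the parts
$\{\rho<1/2\}$ of these solid tori. The circles are still positive. For small
$c>0$, the field $X_0+cX_1$ is positive everywhere. It defines a closed
2--form $\omega$ which is positive on $\xi$ and on $\eta$.

\step{Step 4} (Adding genus.) On each solid torus, $\xi$ and $\eta$ are
connections on a trivial circle bundle. In the radial gauge, a monotone
reparametrization of $\rho$ makes $\eta$ flat near $\rho=1/2$, and keeps it a
negative confoliation for $\rho\geq1/2$. Its holonomy lies in the universal
cover of $\mathrm{Diff}_+^\infty(S^1)$, which is a perfect group \cite{Th2}.
So we may replace the disc $\{\rho\leq1/2\}$ by a surface $\Sigma$ of large
genus, over which $\eta$ extends as a flat connection. We obtain a closed
manifold $Q\supset Y$ with a negative confoliation $\eta'$, which is not a
foliation by spheres.

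Let $\phi\colon Q\to S^3$ be induced by maps $\Sigma\to\{\rho\leq1/2\}$ which
collapse the complement of a collar to the centre, and which are
diffeomorphisms elsewhere. Then $\xi'=\phi^*\xi$ is a positive confoliation,
and every point is joined to its contact region by a tangent path. Add to
$\phi^*\omega$ a large multiple of a non-negative 2--form on each base, which
is positive on $\Sigma$ and vanishes near $\rho=1$. The sum is closed, and is
positive on $\xi'$ and on $\eta'$.

Perturb $\eta'$ in the $C^0$ topology and $\xi'$ in the $C^1$ topology to
contact structures. These are tight. By Gray's theorem, an overtwisted disc
in $Y$ would have survived the second perturbation.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assume that $p$ and $|\Delta|$ are large enough for
Section~\ref{sec:choice}. Extend the coordinates $(x,t,s)$ to the filling
solid torus $U$, with core $\{s=3\}$. Put
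\[
z=t-\frac p\Delta\,\zeta,\qquad X=\partial_t+\delta\,\partial_x .
\]
Then $dz(r)=0$, $d\zeta(X)=0$ and $dz(X)=dt(X)=1$. On a tube,
$(3-s,\zeta/\Delta,z)$ are cylindrical coordinates, in which $X=\partial_z$.

\subsection{The contact structure}

On $U$ consider the form
\begin{equation}\label{eq:model}
\alpha_b=(1-b(s))\,dt+b(s)\,dz ,
\end{equation}
where $b$ is non-decreasing, vanishes near $s=2$, and equals $1-(3-s)^2$ near
$s=3$. It is smooth, and it satisfies $\alpha_b(X)=1$ and
\[
\alpha_b\wedge d\alpha_b=-\frac p\Delta\,b'\;dt\wedge ds\wedge dx .
\]
So it is a confoliation whose sign is determined by that of $\Delta$. After
reversing the orientation if necessary, we assume that it is positive.

By Bowden \cite{Bow} and Kazez--Roberts \cite{KR1}, the extension of $\F$ to
$V(\lambda)$ is a $C^0$ limit of contact structures of either sign. Fix a
smooth map $V\to V(\lambda)$ which is the identity on $V_0$, preserves $t$ on
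the collar, collapses $\{s\geq3/2\}$ to the core, and is an embedding
elsewhere. Pulling back gives confoliations $\xi_\pm$ on $V$, of both signs
and arbitrarily close to $T\F$. They equal $\ker dt$ for $s\geq3/2$ and are
contact elsewhere.

Glue $\xi_+$ to $\ker\alpha_b$, and perturb the result to a positive contact
structure $\xi_r$. The first part of the theorem now follows from the next
proposition. The second part is proved in the appendix.

\begin{proposition}\label{prop:tight}
Let $\xi$ be a positive contact structure on $M$ which is
$\varepsilon$--close to $T\F$ on $V$ and positively transverse to $X$ on
$U$. Then $\xi$ is universally tight.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:tight}}

Let $Y\subset\tM$ be compact. Call a tube \emph{inner} if it meets $Y$, and
\emph{outer} otherwise. We use the same words for cusps. There are finitely
many inner tubes. Of the family in Proposition~\ref{prop:sep}, keep only the
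walls of inner cusps. Coorient them so that
$dy=-\operatorname{sign}(\Delta)\,d\zeta$ in their corridors near the cusp.
Two corridors which meet have cusps in a common block. Hence the corridors are
disjoint, and they project to disjoint embedded corridors in $\tM$, one for
each inner tube. We construct $\eta$ and $Z$ as in
Proposition~\ref{prop:crit}.

\step{Step 1} (The tubes.) On outer tubes put $\eta=\ker\alpha_b$. Choose a
smooth function $g\geq0$, supported in $(-w/2,w/2)$, with $\int g=p$. On the
boundary of an inner tube, consider the closed form $dt+g(y)\,dy$, whose
second term is supported in the corridor. It vanishes on $r$, so it can be
written $dz+dh$, where $h$ is a function of the angle. On the tube put
\[
\eta=\ker\bigl(dz+d(\chi(s)h)\bigr),
\]
where $\chi=1$ near the boundary and $\chi=0$ near the core. This plane field
is integrable, invariant under $X$, and positively transverse to $X$.

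The field $X$, plus a small enough horizontal vector, is therefore positive
for both $\xi$ and $\eta$, uniformly along the tube. So there is $D_1$ such
that every point of an inner tube is joined to the boundary of the tube, both
forwards and backwards, by positive paths of length at most $D_1$.

\step{Step 2} (The set $Z$.) By Lemma~\ref{lem:root}, there are finitely many
$N$--orbits of pairs of distinct inner cusps meeting a common block. Since $V$
is hyperbolic, the points of $\tV$ within distance $D$ of two given distinct
cusps form a compact set. Let $E\subset\tM$ be the union of the images of
these sets, over all such pairs. It is compact.

Let $Z$ be the closed $(D+D_1+1)$--neighbourhood of $Y\cup E$, from which we
remove a slightly smaller open tube inside each outer tube. We choose these
smaller tubes to contain the support of $b$.

\step{Step 3} (Shearing along the walls.) Consider one of the corridors. For
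each $t$, the half-strip $\{|y|\leq w/2\}\cap L_t$ is proper in a block, and
hence in $\tM$. Cut it along a cross-arc disjoint from $Z$. The resulting
rectangle extends to a foliated box, over an interval of values of $t$, whose
far end is disjoint from $Z$. For large $|t|$, the boxes can be taken inside
the collar $\{s>3/2\}$. Choose a locally finite cover of $\R$ by such
intervals $J_i$, with all but finitely many boxes inside the collar. Let
$(\psi_i)$ be a subordinate partition of unity.

Only now choose $\xi_-=\ker\alpha$, with $\alpha=dt$ for $s\geq3/2$. We take
it $\varepsilon$--close to $T\F$, and close enough for the following purpose.
The lines of $\xi_-\cap\ker dy$ which start on the cusp at heights in
$\operatorname{supp}\psi_i$ must run through the $i$th box to its far end.
This can be arranged because there are bands where $\F$ is smooth between
$\operatorname{supp}\psi_i$ and each end of $J_i$. A path of bounded length
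which is nearly tangent to $\F$ cannot cross such a band.

Extend $t$ to a function $t_i$ which is constant on these lines. Then
$\alpha=k_i\,dt_i+l_i\,dy$, with $k_i>0$. Let $\chi_i\geq0$ equal $1$ except
near the far end of the box, away from $Z$, where it drops to $0$. On $\tV/N$
define
\[
\eta=\ker\beta,\qquad
\beta=\alpha+\sum_i\chi_i\,k_i\,\psi_i(t_i)\,g(y)\,dy ,
\]
summing also over the corridors. Near an inner tube $\beta=dt+g(y)\,dy$, and
near an outer tube $\beta=dt$. So $\eta$ is smooth on $\tM$.

For any function $u$, adding $u\,dy$ to $\alpha$ changes
$\alpha\wedge d\alpha$ by
\[
\alpha\wedge du\wedge dy+u\,dy\wedge d\alpha
=k_i^2\,dt_i\wedge d(u/k_i)\wedge dy .
\]
This expression is linear in $u$, and it vanishes for
$u=k_i\psi_i(t_i)g(y)$. Hence $\beta\wedge d\beta=\alpha\wedge d\alpha\leq0$
outside the supports of the $d\chi_i$. It follows that
$B(\eta)\cap Z=\emptyset$.

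\step{Step 4} (Positive curves.) An $\varepsilon$--allowed path is positive for
$\xi$ and for $\alpha$. It is also positive for $\beta$, because the added
terms are non-negative multiples of $dy$. By Lemma~\ref{lem:escape}, every
point outside the tubes is joined to a tube by a positive path, both forwards
and backwards. Continue along $X$. This gives a proper positive curve through
every point.

Now take a point outside $\inte Z$. If it lies in an outer tube, its
$X$--line misses $Y$. Otherwise it is at distance at least $D+D_1+1$ from
$Y\cup E$. By Step 1, a positive path of length at most $D_1$ takes it to a
point of $\tV/N$, and this point is not in $E$. So one of the two cusps given
by Lemma~\ref{lem:escape} is outer. Go to that cusp and follow $X$. Do the
same backwards. The resulting curve misses $Y$.

By Proposition~\ref{prop:crit}, $Y$ contains no overtwisted disc. Since $Y$
was arbitrary, $\xi$ is universally tight. \qed

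\section{The case of knots in $S^3$}

We prove Corollary~\ref{cor:knots}. Shrinking $(a,b)$ excludes any given
finite set of slopes, so we may ignore finitely many slopes.

\emph{Non-fibred hyperbolic knots.} By \cite[Theorem 3.1]{Ga}, a Seifert
surface of minimal genus is a leaf of a taut foliation of finite depth which
meets the boundary in circles. The closure of each leaf contains a compact
leaf. A compact leaf is non-separating, so it meets the boundary. Hence every
leaf meets the boundary, and the foliation is admissible.

Theorem~\ref{thm:main} then covers the slopes with $|q-\delta p|\geq C$ and
$p\geq C$. All but finitely many slopes with $p<C$ lie in the interval around
$0$ where Li and Roberts \cite{LR} construct taut foliations. Those give
universally tight structures by \cite{Bow,KR1}.

The remaining cases follow from earlier work.

\emph{Fibred hyperbolic knots.} If a non-zero slope meets the degeneracy
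locus at least twice, the surgery is a rational homology sphere with a
pseudo-Anosov flow \cite{Fr}. The fibre is a Birkhoff section with connected
boundary, so it is positive for one orientation. The associated contact
structure is universally tight \cite{BSZ}.

\emph{Satellite knots.} By \cite[Theorem 2.0.1]{CGLS} and \cite{Sc}, the
surgery is irreducible and toroidal unless the slope is within distance one
of a fixed slope, which is the meridian or a cabling slope. Irreducible
toroidal manifolds are hypertight by \cite[Corollaire 1.6]{CH1}.

\emph{Torus knots and the unknot.} All but finitely many surgeries are
Seifert manifolds over $S^2$ with non-zero Euler number. For one orientation
they have a contact structure transverse to the fibres, and such a structure
is universally tight \cite[Proposition 4.4]{Ma}. \qed

\section{Appendix: the Reeb field on $V$}

Suppose that $\F=\ker\omega$ is smooth, with $\omega=dt$ on the collar. We
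prove the last sentence of Theorem~\ref{thm:main}. The method is Zung's
\cite{Zu1}; the presence of a boundary makes it elementary. Write
$d\omega=\nu\wedge\omega$, with $\nu=0$ on the collar. Use a metric which is
Euclidean on the collar, and let $\star$ and $\nabla^2$ be the leafwise Hodge
star and Laplacian.

Join any point of $V_0\cup\{s\leq1/2\}$ to $\{s>1\}$ by a disc in its leaf.
On this disc choose a function $h$ without critical points, such that
$\{h>0\}$ is a finger from $\{s>1\}$ which contains the point. For large $A$,
the function $e^{-A/h}$, extended by zero, is subharmonic, and strictly so on
the finger. Cut it off in the transverse coordinate, and also in
$\{1<s<2\}$. A finite sum of such functions has $\nabla^2>0$ on
$V_0\cup\{s\leq1/2\}$.

Multiply this sum by a large constant. Then add a convex function of $s$
which vanishes near $s=0$ and is very convex for $s\geq1/2$. We obtain a
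function $u$ with $d\star(du-\nu)>0$ on the leaves. Near $\partial V$ it
depends only on $s$, with $u',u''>0$.

Put $\omega'=e^{-u}\omega$ and $\nu'=\nu-du$, so that
$d\omega'=\nu'\wedge\omega'$. Extend $-\star\nu'$ to a 1--form $\gamma$ which
vanishes on $\partial_t$ in the collar. For $\alpha=\omega'+c\gamma$ we have
\[
\alpha\wedge d\alpha=c\,\omega'\wedge(d\gamma+\nu'\wedge\star\nu')+O(c^2),
\qquad d\alpha|_{T\F}=c\,d\gamma|_{T\F}.
\]
For small $c>0$, the form $\alpha$ is thus a positive contact form whose
kernel is $\varepsilon$--close to $T\F$. Its Reeb field is transverse to
$\F$, so it has no contractible orbit, by Novikov's theorem.

Near $\partial V$, the form $\alpha$ is a combination of $dt$ and $dx$ with
coefficients depending only on $s$. So its Reeb field is tangent to
$\partial V$. There $\alpha$ is proportional to $(1-b)\,dt+b\,dz$, where $b$
is a small constant multiple of $u'e^u$. The contact condition gives $b'>0$,
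and therefore $b>0$. Continue $b$ increasingly, as in \eqref{eq:model}. This
extends $\ker\alpha$ to a contact structure on $V(r)$, to which
Proposition~\ref{prop:tight} applies. \qed

\begin{thebibliography}{CGLS}

\bibitem[BSZ]{BSZ} J.~Baldwin, S.~Sivek, J.~Zung, \emph{Pseudo-Anosov flows on hyperbolic L-spaces}, arXiv:2505.21113.

\bibitem[Be]{Be} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[Bon]{Bon} F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986).

\bibitem[Bow]{Bow} J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016).

\bibitem[Cal]{Cal} D.~Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. 1 (2001).

\bibitem[CD]{CD} D.~Calegari, N.~Dunfield, \emph{Laminations and groups of homeomorphisms of the circle}, Invent. Math. 152 (2003).

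\bibitem[Can]{Can} A.~Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

\bibitem[CH1]{CH1} V.~Colin, K.~Honda, \emph{Constructions contr\^ol\'ees de champs de Reeb et applications}, Geom. Topol. 9 (2005), 2193--2226.

\bibitem[CH2]{CH2} V.~Colin, K.~Honda, \emph{Reeb vector fields and open book decompositions}, J. Eur. Math. Soc. 15 (2013).

\bibitem[CL]{CL} D.~Cooper, D.~Long, \emph{Virtually Haken Dehn-filling}, J. Differential Geom. 52 (1999).

\bibitem[CGLS]{CGLS} M.~Culler, C.~Gordon, J.~Luecke, P.~Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987).

\bibitem[DGO]{DGO} F.~Dahmani, V.~Guirardel, D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[El]{El} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. 98 (1989).

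\bibitem[ET]{ET} Y.~Eliashberg, W.~Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc. (1998).

\bibitem[Fr]{Fr} D.~Fried, \emph{Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).

\bibitem[Ga]{Ga} D.~Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987).

\bibitem[GS]{GS} D.~Gruber, A.~Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018).

\bibitem[Ho]{Ho} H.~Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993).

\bibitem[KR1]{KR1} W.~Kazez, R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

\bibitem[KR2]{KR2} W.~Kazez, R.~Roberts, \emph{$C^{1,0}$ foliation theory}, Algebr. Geom. Topol. 19 (2019).

\bibitem[LR]{LR} T.~Li, R.~Roberts, \emph{Taut foliations in knot complements}, Pacific J. Math. 269 (2014).

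\bibitem[LWZ]{LWZ} Z.~Li, S.~Wan, H.~Zhou, \emph{Surgeries on knots and tight contact structures}, arXiv:2510.05294.

\bibitem[MZ]{MZ} T.~Massoni, J.~Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem[Ma]{Ma} P.~Massot, \emph{Geodesible contact structures on 3-manifolds}, Geom. Topol. 12 (2008).

\bibitem[Mo]{Mo} L.~Mosher, \emph{Laminations and flows transverse to finite depth foliations}, unpublished manuscript.

\bibitem[Ro]{Ro} R.~Roberts, \emph{Taut foliations in punctured surface bundles I, II}, Proc. London Math. Soc. 82 and 83 (2001).

\bibitem[Sc]{Sc} M.~Scharlemann, \emph{Producing reducible 3-manifolds by surgery on a knot}, Topology 29 (1990).

\bibitem[Th1]{Th1} W.~Thurston, \emph{A local construction of foliations for three-manifolds}, Proc. Sympos. Pure Math. 27 (1975).

\bibitem[Th2]{Th2} W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974).

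\bibitem[Zu1]{Zu1} J.~Zung, \emph{Reeb flows transverse to foliations}, Geom. Topol. 28 (2024).

\bibitem[Zu2]{Zu2} J.~Zung, \emph{Pseudo-Anosov representatives of stable Hamiltonian structures}, arXiv:2410.02186.

\end{thebibliography}

\end{document}
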